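\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\Ti}{T^{\infty}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LCP}{\mathrm{LCP}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lpos}{lpos}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\cells}{cells}

\title{The Burrows--Wheeler Transform Has $\Oh(z^2)$ Runs:\\ Tight Bounds for All Parameters}
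\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a text of length $n$ with $z$ phrases in its LZ77 parsing, substring complexity $\delta\le z$, and $r$ runs in its Burrows--Wheeler transform. Kempa and Kociumaka proved that $r=\Oh(z\log^2 n)$, and more precisely that $r=\Oh(\delta\log\delta\max(1,\log\frac{n}{\delta\log\delta}))$.

We show that every text satisfies
\[
  r=\Oh\big(z\log\delta+\delta\min(z,\log n)\big).
\]
In particular, $r=\Oh(\delta z)=\Oh(z^2)$, however long the text is. We also construct matching examples over a constant alphabet. As a result, we determine the worst-case value of $r$, up to a constant factor, under arbitrary simultaneous bounds on $n$, $\delta$, $z$, and the size $\gamma$ of the smallest string attractor. In terms of $n$ and $z$ alone, it is $\Theta(\min(n,\,z\log n,\,z^2))$.
\end{abstract}

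\section{Introduction}\label{sec:intro}

The Burrows--Wheeler transform (BWT)~\cite{BWT} and the Lempel--Ziv parsing (LZ77)~\cite{LZ77} are two standard ways of exploiting repetition in a text. The size of the former is measured by its number of runs $r$, which governs the space of the $r$-index~\cite{GNP}. The size of the latter is its number of phrases $z$. Two further measures are commonly used to compare compressors: the size $\gamma$ of the smallest string attractor~\cite{KP} and the substring complexity $\delta$~\cite{KNP}. They satisfy $\delta\le\gamma\le z$; see~\cite{Navarro} for a survey.

Kempa and Kociumaka~\cite{KK} were the first to show that $r$ cannot be much larger than these measures. For texts of length $n$, they proved
\begin{equation}\label{eq:kk}
  r=\Oh\Big(z\log z\max\big(1,\log\tfrac{n}{z\log z}\big)\Big)
  \quad\text{and}\quad
  r=\Oh\Big(\delta\log\delta\max\big(1,\log\tfrac{n}{\delta\log\delta}\big)\Big).
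\end{equation}
They also showed that the second bound, capped at $n$, is optimal as a function of $n$ and $\delta$. By a different method, Pape-Lange~\cite{PL} obtained $r\le 73(z+2)^2\log n$. To our knowledge, \eqref{eq:kk} remains the best published bound; see, e.g., its use in~\cite{Bannai}. In the other direction, $r=\Omega(z\log n)$ holds for some texts~\cite{Navarro}, and $r=\Omega(\log n)$ is possible even when $\gamma=\Oh(1)$~\cite{Giuliani}.

All of these upper bounds grow with $n$. A phrase may overlap its source, so a text with $z$ phrases can be arbitrarily long, and the bounds do not even limit $r$ to a function of $z$. Nor do they gain anything from knowing both $z$ and $\delta$. This leaves the following question.

\begin{center}
  \emph{How many BWT runs can a text with $z$ phrases have,\\
  and how does the answer depend on $n$ and $\delta$?}
\end{center}

\paragraph{Our Contribution}
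We answer the question up to a constant factor. Our main result (Theorem~\ref{th:main}) is that every text satisfies
\begin{equation}\label{eq:main}
  r=\Oh\big(z\log\delta+\delta\min(z,\log n)\big).
\end{equation}
Together with our lower bounds, this has the following consequences.
\begin{enumerate}
\item We have $r=\Oh(\delta z)=\Oh(z^2)$, with no dependence on $n$. In particular, $r=\Oh(z)$ for texts of bounded substring complexity.
\item The bound \eqref{eq:main} is $\Oh(z\log n)$, so it is never worse than the first bound in \eqref{eq:kk}. It can beat both $z\log n$ and the second bound even when $z\ge\log n$. For $\log\delta=\Theta(\sqrt{\log n})$ and $z=\Theta(\delta\log\delta)$, these two are $\Theta(\delta\log^{3/2}n)$, whereas \eqref{eq:main} is $\Oh(\delta\log n)$.
\item Under upper bounds on all four parameters, the worst-case number of runs is
\[
  \Theta\Big(\min\Big\{n,\ \ \delta\log\delta\max\big(1,\log\tfrac{n}{\delta\log\delta}\big),\ \
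  \gamma\log n,\ \ z\log\delta+\delta\min(z,\log n)\Big\}\Big)
\]
throughout the parameter range (Theorem~\ref{th:tight}). The second term is due to~\cite{KK}, and the third is a by-product of our proof of \eqref{eq:main}. The formula shows that $z$ cannot be replaced by $\gamma$ in \eqref{eq:main}. If only $n$ and $z$ are constrained, it becomes $\Theta(\min(n,z\log n,z^2))$.
\end{enumerate}

Two different arguments lie behind \eqref{eq:main}. For $r=\Oh(\delta z)$, we color the suffix trie so that few edges change color, and we charge those edges to phrase boundaries and to pairs of them. Pairs of boundaries were also used by Pape-Lange~\cite{PL}, at a logarithmic cost per pair. Here the cost is constant, and only $\Oh(\delta z)$ pairs are charged.

For $r=\Oh(z\log\delta+\delta\log n)$, we take three ideas from~\cite{KK}: grouping irreducible LCP values by magnitude, counting each of them at many offsets, and the fact that two siblings in a trie cannot both be periodic. We then view the runs as alternations in a planar point set, as in Wilber's first bound for search trees~\cite{Wilber}. This lets us bound them by quantities that telescope over the magnitudes.

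\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:lower} gives two families of texts that match them.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. The text $T[1\dd n]$ has length $n\ge2$ and ends with a letter $\$$ that is the smallest in the alphabet and appears only once. We extend $T$ periodically to a string $\Ti$ indexed by $\mathbb Z$. The \emph{cut} $x\in\mathbb Z$ is the gap just before position $x$, so that the fragment $\Ti[i\dd j)$ extends from cut $i$ to cut $j$. For a cut $p$, we write $L_p(t)=\Ti[p-t\dd p)$ and $R_p(t)=\Ti[p\dd p+t)$. For a substring $W$ of $T$, its leftmost occurrence in $T$ starts at position $\lpos(W)$, with $\lpos(\eps)=1$.

Let $\Su_m$ be the set of length-$m$ substrings of $\Ti$. As in~\cite{KK}, we put $\delta=\max_{m\ge1}|\Su_m|/m$; note that $\delta\ge2$. A string $W$ is \emph{left-maximal} if $aW$ and $bW$ occur in $\Ti$ for two letters $a\ne b$. Prefixes of left-maximal strings are left-maximal.

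The suffix array $\SA[1\dd n]$ lists the starting positions of the suffixes of $T$ in lexicographic order. We have $\BWT[i]=\Ti[\SA[i]-1]$, and $r$ is the number of maximal blocks of equal letters in $\BWT$. For $i\ge2$, the value $\LCP[i]$ is the length of the longest common prefix of the suffixes starting at $\SA[i-1]$ and $\SA[i]$. It is \emph{irreducible} if $\BWT[i-1]\ne\BWT[i]$, which happens for $r-1$ indices $i\ge2$.

An \emph{LZ77-like factorization} splits a string into phrases, each of which is a single letter or has an occurrence (its \emph{source}) starting further left. A source may overlap its phrase. The greedy LZ77 parsing attains the minimum number of phrases, denoted $z$. An \emph{attractor} of a string is a set of positions such that every nonempty substring has an occurrence containing one of them, and $\gamma$ is the minimum size of an attractor. Every attractor of $T$ contains $n$, so it has the same property for substrings of $\Ti$. Hence $\delta\le\gamma$. Moreover, $\gamma\le z$~\cite{KP}. For strings $S$ other than $T$, we write $z(S)$ and $\gamma(S)$.

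The shortest period of a nonempty string $W$ is $\per(W)$, and its \emph{exponent} is $|W|/\per(W)$. We call $W$ \emph{periodic} if the exponent is at least $2$. Distinct occurrences of $W$ are at least $\per(W)$ apart. We use two standard consequences of the periodicity lemma~\cite{FW}.

\begin{fact}\label{f:per}
Let $W$ be a nonempty string.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every substring of $W$ of length at least $2\per(W)$ has shortest period $\per(W)$.
\item If adding one letter at either end of $W$ changes the shortest period, then the resulting string is not periodic. In particular, $aW$ and $bW$ are not both periodic for $a\ne b$.
\end{enumerate}
\end{fact}

The following result is needed only for the final characterization in Theorem~\ref{th:tight}.

\begin{theorem}[Kempa and Kociumaka~\cite{KK}]\label{th:kk}
Every text satisfies $r=\Oh(\delta\log\delta\max(1,\log\frac{n}{\delta\log\delta}))$.
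\end{theorem}

\section{Upper Bounds}\label{sec:upper}

\subsection{Radii and Masses}

We begin with two tools shared by both arguments. The \emph{$k$-context} of a cut $x$ is $\Ti[x-k\dd x+k)$. The \emph{radius} $\rho(x)$ of $x\in[1\dd n]$ is the least $k\ge1$ such that no cut in $[1\dd x)$ has the same $k$-context as $x$. We extend $\rho$ to $\mathbb Z$ with period $n$. The next lemma is a form of the familiar fact that leftmost occurrences cover few positions~\cite{KNP,KK}.

\begin{lemma}\label{lm:radius}
Let $k\ge1$ be an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each string in $\Su_{2k}$ is the $k$-context of exactly one cut $x\in[1\dd n]$ with $\rho(x)\le k$. Thus, there are at most $2\delta k$ such cuts.
\item We have $\rho(1)=1$ and $|\rho(x+1)-\rho(x)|\le1$ for all $x$.
\item If $T[i\dd j)$ is the leftmost occurrence of a nonempty string, then $\rho(x)\le j-i$ for $x\in[i\dd j]$.
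\item Among the LZ77 phrases $T[x\dd y)$ of length at least $k$, at most $4\delta$ satisfy $\rho(x)\le k$, and at most $4\delta$ satisfy $\rho(y)\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cut that is the first with its $k$-context is also the first with each of its longer contexts. Hence $\rho(x)\le k$ holds exactly when $x$ is the first cut in $[1\dd n]$ with its $k$-context.

(b) A context containing $\$$ determines the cut modulo $n$, so $\rho(1)=\rho(n)=1$. Let $x,x'\in[1\dd n]$ be adjacent, and suppose that some $x'-d\in[1\dd x')$ has the same $(\rho(x)+1)$-context as $x'$. This context avoids $\$$, so $x'-d\ge2$. Then $x-d\in[1\dd x)$ has the same $\rho(x)$-context as $x$, which is impossible.

(c) We may assume $x\le n$. If $x-d\in[1\dd x)$ had the same $(j-i)$-context as $x$, then this context would avoid $\$$, and $T[i\dd j)$ would occur in $T$ at position $i-d$.

(d) If $\rho(x)\le k$, then the $k$ cuts in $[x\dd x+k)$ have radius at most $2k$. These sets are disjoint for distinct phrases, so (a) applies. For the right ends, use $(y-k\dd y]$.
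\end{proof}

For cuts $i\le j$, let $\kappa(i,j)=j-i+\rho(i)+\rho(j)$. By Lemma~\ref{lm:radius}(b), extending a fragment by one letter increases $\kappa$ by at least $0$ and at most $2$. We define the \emph{mass} of a string $W$ as
\[
  \mu(W)=\sum_{i\in[1\dd n]\,:\,\Ti[i\dd i+|W|)=W}\kappa(i,i+|W|)^{-2}.
\]

\begin{lemma}\label{lm:mass}
Let $W$ be a nonempty substring of $\Ti$ and let $k\ge1$ be an integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $P$ is a substring of $W$, then $\mu(W)\le\mu(P)$. If several strings end with $P$ and none is a suffix of another, then their total mass is at most $\mu(P)$.
\item Each string in $\Su_{2k}$ has an occurrence with $\kappa\le6k$. Moreover, $\mu(W)\ge(6|W|)^{-2}$.
\item We have $\mu(\eps)\le2\delta$, $\sum_{S\in\Su_{2k}}\mu(S)\le2\delta/k$, and $\mu(W)\le8\delta/(|W|\per(W))$. In particular, $\mu(W)\le16\delta/|W|^2$ if $W$ is not periodic.
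\end{enumerate}
\end{lemma}
\begin{proof}
In both parts of (a), the occurrences of the longer strings contain distinct occurrences of $P$, and $\kappa$ is monotone. For (b), Lemma~\ref{lm:radius}(a) gives an occurrence whose center has radius at most $k$, and whose ends thus have radius at most $2k$. The second claim follows by extending $W$ to length $2|W|$.

For (c), grouping the cuts by the magnitude of $\max(k,\rho(x))$ yields
\begin{equation}\label{eq:sum}
  \sum_{x=1}^n\max(k,\rho(x))^{-2}\le\sum_{j\ge0}\frac{2\delta\cdot2^{j+1}k}{(2^jk)^2}=\frac{8\delta}{k}.
\end{equation}
Since $\kappa(i,j)\ge\max(j-i,2\rho(x))$ for $x\in[i\dd j]$, the first two claims follow. For the third, assign to each occurrence of $W$ its first $\per(W)$ cuts. The assigned cuts are distinct modulo $n$, so $\per(W)\mu(W)$ is at most the sum in \eqref{eq:sum} for $k=|W|$.
\end{proof}

\subsection{Upper Bound Independent of the Length}\label{sec:free}

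In this section, we prove $r=\Oh(\delta z)$. We work in the suffix trie of $T$, whose nodes are the substrings of $T$ and whose leaves are the nonempty suffixes. For $i\in[2\dd n]$, let $W_i$ be the longest prefix of $T[i\dd n]$ with $\lpos(W_i)<i$. This is the node at which the $i$th suffix branches off when suffixes are inserted from left to right~\cite{McCreight}. There are two natural guesses for the letter preceding a node $W$:
\[
  \first(W)=\Ti[\lpos(W)-1]\qquad\text{and}\qquad\cont(W)=W[\per(W)]\quad(W\ne\eps).
\]
The second is the letter that continues the shortest period of $W$ to the left.

A \emph{path system} is a family of downward paths in the trie, each colored with a letter, such that intersecting paths have the same color, and $cW$ occurs in $\Ti$ whenever $W$ lies on a path of color $c$. A node $W$ is a \emph{bad top} if it is the highest node of a path whose color is not $\first(W)$. A position $i\ge2$ is \emph{unsettled} if $W_i$ is left-maximal and lies on no path of color $T[i-1]$.

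\begin{lemma}\label{lm:tree}
If a path system has $u$ bad tops and $v$ unsettled positions, then $r\le1+4u+2v$.
\end{lemma}
\begin{proof}
Merge intersecting paths into components, and make every remaining node $W$ a component of color $\first(W)$. Each component is a connected subtree with a single color. Call it \emph{exceptional} if its highest node $W$ does not have color $\first(W)$. There are at most $u$ exceptional components.

If a node $W$ has color $c$, then $cW$ occurs in $\Ti$. The colors of the leaves, in lexicographic order, therefore spell $\BWT$. A walk visiting the leaves in this order uses each edge at most twice, so it suffices to show that at most $2u+v$ edges join different colors.

Such an edge leads from a component $K$ to the highest node $V$ of a component $K'$. At most $u$ edges enter exceptional components from above. Otherwise, $K'$ has color $\Ti[j-1]$, where $j=\lpos(V)$, and our edge is the one by which the path from the root to $T[j\dd n]$ leaves $K$. Let $U$ be the highest node of $K$. If $\lpos(U)=j$, then $K$ is exceptional and determines the edge, which accounts for at most $u$ edges. If $\lpos(U)<j$, then $W_j$ lies between $U$ and the parent of $V$, and hence in $K$. The color of $K$ is not $T[j-1]$, so $j$ is unsettled. In this case $j$ determines the edge.
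\end{proof}

For a cut $p$ at which an LZ77 phrase ends, let $\ell_p$ be the length of that phrase. We write each position as $i=p-t$, where $p$ is the end of its phrase and $t\in[1\dd\ell_p]$. The position is \emph{near} if $t<3\rho(p)$, and \emph{far} otherwise. For $i\ge2$, the fragment $T[i\dd i+|W_i|]$ is a leftmost occurrence and reaches the cut $p$, so Lemma~\ref{lm:radius}(c) gives
\begin{equation}\label{eq:near}
  |W_i|\ge\rho(p)-1.
\end{equation}
If $i$ is far, then its phrase has a source, whereas the $\rho(p)$-context of $p$ has no earlier occurrence in $T$. Hence, for far positions,
\begin{equation}\label{eq:far}
  L_p(t)\text{ is a prefix of }W_i\qquad\text{and}\qquad|W_i|<t+\rho(p)\le\tfrac43t.
\end{equation}
The next three lemmas bound the numbers of positions that we may leave unsettled. The first one is used for near positions.

\begin{lemma}\label{lm:near}
Let $m\ge1$ be an integer.
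\begin{enumerate}[label=\textup{(\alph*)}]
\item The left-maximal strings of length $4m$ have at most $4\delta$ distinct prefixes of length $3m$.
\item Every interval $(x-m\dd x]$ contains $\Oh(\delta)$ positions at which $T$ has an occurrence of a left-maximal string $W$ with $|W|\ge4m$ and $\per(W)>m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) At most $|\Su_{k+1}|-|\Su_k|$ strings of length $k$ are left-maximal. Thus, at most $|\Su_{4m}|\le4\delta m$ left-maximal strings have length in $[3m\dd4m)$. Each of the prefixes in question begins at least $m$ of them.

(b) Consider such positions $i$. Those with $\per(T[i\dd i+3m))>m$ give distinct strings $T[i\dd i+3m)$, so (a) applies to them. For each of the others, $T[i\dd i+3m)$ contains $T[x\dd x+2m)$ and has the same shortest period $q\le m$ by Fact~\ref{f:per}(a). Let $y\ge x+2m$ be minimal such that $P=T[x\dd y]$ does not have period $q$. By Fact~\ref{f:per}(b), $P$ is not periodic.

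The fragment $T[i\dd y)$ has period $q$, so $T[i\dd y]$ is a prefix of $W$ and is left-maximal. Hence $a_iT[i\dd y]$ occurs in $\Ti$ for some $a_i\ne\Ti[i-1]$. These strings end with $P$, have length at most $2|P|$, and none is a suffix of another. By Lemma~\ref{lm:mass}, each has mass at least $(12|P|)^{-2}$, and their total mass is at most $16\delta/|P|^2$.
\end{proof}

A phrase end $p$ is \emph{active} at an integer $k$ if $\rho(p)\le k\le\ell_p$. By Lemma~\ref{lm:radius}(d), at most $4\delta$ phrase ends are active at any given $k$. Suppose that $p$ is active at $t$, and let $q=\per(L_p(t))$ and $c=\Ti[p-t-1]$. We call the position $p-t$ \emph{critical} if
\begin{enumerate}[label=(\Alph*)]
\item $t<5q$ and $c\ne\first(L_p(t))$, or
\item $t\ge3q$ and $c\ne\cont(L_p(t))$.
\end{enumerate}
We then also say that $t$ is a critical length for $p$, of type (A) or (B).

\begin{lemma}\label{lm:critical}
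There are $\Oh(\delta z)$ critical positions.
\end{lemma}
\begin{proof}
For a fixed $p$, let $e(t)=\lpos(L_p(t))+t$ be the cut at which the leftmost occurrence of $L_p(t)$ ends. The function $e$ is nondecreasing. We charge a critical length $t$ to the pair $(p,F)$, where $F=T[x\dd y)$ is the phrase with $e(t)\in(x\dd y]$.

\emph{Each pair is charged $\Oh(1)$ times.} If $|F|>1$, let the source of $F$ start at $x-\pi$. We then have the following property.
\begin{quote}
$(*)$ If the leftmost occurrence of a string $P$ ends in $(x\dd y]$, then the cuts in $(x\dd y]$ at which occurrences of $P$ end lie in at most $\lceil|P|/\per(P)\rceil$ classes modulo $\pi$.
\end{quote}
Indeed, an occurrence inside $F$ can be shifted left by $\pi$, and it still ends after $x$. So each of these cuts is congruent to one in $(x\dd x+|P|)$, and those are at least $\per(P)$ apart.

Let $t<t'$ be lengths of type (A) charged to $(p,F)$. By (A), the parts of $\Ti$ ending at $e(t)$ and $e(t')$ have a longest common suffix of length exactly $t$. In particular, $e(t)<e(t')$, which settles the case $|F|=1$. If $|F|>1$, then $(*)$, applied to the shortest such string $L_p(t)$, places all the values $e(t)$ in at most five classes modulo $\pi$. Suppose that $e(t)\equiv e(t')\pmod\pi$. Let $x'\le x-\pi$ be minimal such that $T[x'\dd y)$ has period $\pi$. The common suffix above is then $T[x'\dd e(t))$. Thus $L_p(t)$ has period $\pi$, so $t<5\pi$ and $e(t)<x+4\pi$. Each class therefore contains at most four values besides its largest one.

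Next, let $t_1<t_2<\cdots$ be the lengths of type (B) charged to $(p,F)$, and let $q_j=\per(L_p(t_j))$. By Fact~\ref{f:per}(b), $L_p(t_j+1)$ is not periodic, so
\begin{equation}\label{eq:growth}
  q_{j+1}>\tfrac12(t_j+1)>\tfrac32q_j.
\end{equation}
Let $P=L_p(t_1+1)$ and $j\ge4$. Then $q_j>|P|$, so occurrences of $P$ end at $e(t_j)$, $e(t_j)-q_j$, and $e(t_j)-2q_j$. As $e$ is monotone, the leftmost occurrence of $P$ ends in $(x\dd y]$, and hence so do these three. Thus $|F|>1$. By $(*)$, two of the three cuts are congruent, so $\pi$ divides $2q_j$. The fragment $T[e(t_j)-2q_j\dd e(t_j))$ lies in $F$ and has shortest period $q_j$, so $\pi\ge q_j$. Consequently, $q_j\in\{\pi,\pi/2\}$, and there are at most five lengths of type (B).

\emph{Only $\Oh(\delta z)$ pairs are charged.} A leftmost occurrence ending in $(x\dd y]$ starts at or before $x$, so $\rho(x)\le t\le\ell_p$ by Lemma~\ref{lm:radius}(c). Let $k=\rho(p)$. We distinguish three cases.
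\begin{enumerate}
\item $\rho(x)\ge k$. Then $p$ is active at $\rho(x)$, which gives at most $4\delta$ pairs for each $F$.
\item $\rho(x)<k\le|F|$. By Lemma~\ref{lm:radius}(d), there are at most $4\delta$ such pairs for each $p$.
\item $\rho(x)<k$ and $|F|<k$. Then $\rho(e(t))<2k$. Every critical length $t$ for $p$, except possibly the smallest one of type (B), satisfies $\per(L_p(t))>k/5$. For type (A) this follows from $t\ge k$, and for type (B) it follows as in \eqref{eq:growth}. The shortest of these strings $L_p(t)$ is a suffix of the others, so the distinct cuts $e(t)$ are more than $k/5$ apart. The intervals $(e(t)-k/5\dd e(t)]$ are thus disjoint and consist of cuts of radius at most $3k$. By Lemma~\ref{lm:radius}(a), there are at most $30\delta+1$ such pairs for each $p$.\qedhere
\end{enumerate}
\end{proof}

Two far noncritical positions $i=p-t$ and $i'=p'-t'$ with $t\le t'$ are \emph{in conflict} if $T[i-1]\ne T[i'-1]$ and $L_{p'}(t')$ is a prefix of $W_i$.

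\begin{lemma}\label{lm:conflict}
There are $\Oh(\delta z)$ conflicts.
\end{lemma}
\begin{proof}
By \eqref{eq:far}, the offset $d=t'-t$ of a conflict is smaller than $\rho(p)$, and $\rho(p')\le t'/3\le t$. Hence both $p$ and $p'$ are active at $t$, and so one of them is active at the radius of the other. At most $8\delta z$ ordered pairs $(p,p')$ have this property. We show that each has at most one conflict.

The offset determines the conflict, because $t+d$ is the length of the longest common suffix of $T[1\dd p+d)$ and $T[1\dd p')$. Suppose that there are two conflicts, with offsets $d_1\ne d_2$ and lengths $t_1\le t_2$. Then $T[p-t_1\dd p+d_j)=L_{p'}(t_1+d_j)$ for $j=1,2$. The shorter of these two strings is both a prefix and a suffix of the longer, which therefore has period $|d_1-d_2|<\rho(p)\le t_1/3$. By Fact~\ref{f:per}(a), its prefixes $L_p(t_1)$ and $L_{p'}(t_1+d_1)$ have the same shortest period, exponent at least $3$, and the same value of $\cont$. They are preceded by different letters, so one position of the first conflict satisfies (B). This is a contradiction.
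\end{proof}

\begin{theorem}\label{th:free}
Every text satisfies $r=\Oh(\delta z)$, and hence $r=\Oh(z^2)$.
\end{theorem}
\begin{proof}
For certain positions $i=p-t\ge2$, we choose a prefix $C_i$ of $W_i$ and create a path of color $T[i-1]$ from $C_i$ to $W_i$.

\emph{Near positions.} If $\rho(p)\le4$, then the phrase has $\Oh(1)$ near positions, and we create no paths for them. Otherwise, let $m=\lfloor(\rho(p)-1)/4\rfloor$, so that $|W_i|\ge4m$ by \eqref{eq:near}. Cover the near positions of the phrase by $\Oh(1)$ disjoint intervals $(x-m\dd x]$, and consider one interval. By Lemma~\ref{lm:near}(b), only $\Oh(\delta)$ of its near positions have a left-maximal $W_i$ with $\per(W_i)>m$. The strings $W_i$ with $\per(W_i)\le m$ all contain $T[x\dd x+2m)$, so they share their shortest period $q$. Each of these positions except the leftmost satisfies $T[i-1]=\cont(W_i)$, and for it we create a path with $|C_i|=4q$.

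\emph{Far positions.} We create a path for each far position that is neither critical nor in a conflict. With $q=\per(L_p(t))$, we choose $C_i$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $t<5q$, then $C_i=L_p(t)$.
\item If $t\ge5q$ and $q>\rho(p)$, then $C_i=L_p(t_0)$, where $t_0\in[4q\dd5q)$ and $t_0\equiv t\pmod q$.
\item If $t\ge5q$ and $q\le\rho(p)$, then $C_i=T[i\dd i+4q)$.
\end{enumerate}
In each case, $C_i$ is a prefix of $L_p(t)$, and hence of $W_i$.

\emph{The paths form a path system.} We only need to check that intersecting paths have equal colors. We claim that every path through a node $V$ of exponent at least $4$ has color $\cont(V)$. For near positions, this follows from Fact~\ref{f:per}(a). For a far position, it suffices to show that $\per(V)=q$ and $t\ge3q$, because (B) fails. If $|V|<t$, then we are in case (ii) or (iii), and both statements hold. If $|V|\ge t$, then \eqref{eq:far} gives $t>\frac34|V|\ge3\per(V)$, and Fact~\ref{f:per}(a) applies again. This proves the claim.

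A node of exponent below $4$ lies only on paths of far positions, and only at or below $L_p(t)$. If two paths of different colors met at such a node, their positions would be in conflict.

\emph{Counting.} A position with a path is not unsettled. By the discussion of near positions and by Lemmas~\ref{lm:critical} and~\ref{lm:conflict}, there are $\Oh(\delta z)$ unsettled positions.

In case (i), the color of the path is $\first(C_i)$, because (A) fails. In case (ii), the color is $\cont(L_p(t))=T[p-t_0-1]$, and $p$ is active at $t_0$. So a bad top $L_p(t_0)$ corresponds to the critical position $p-t_0$, and there are $\Oh(\delta z)$ such tops. Every remaining top has length $4q$ and period $q$. Each phrase gives rise to $\Oh(1)$ values of $q$: one for each interval of near positions, and $\per(L_p(3\rho(p)))$ in case (iii). A bad top is left-maximal, so Lemma~\ref{lm:near}(a) allows at most $4\delta$ of them for each $q$. Altogether there are $\Oh(\delta z)$ bad tops, and Lemma~\ref{lm:tree} completes the proof.
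\end{proof}

\subsection{Tighter Upper Bound for Long Parsings}\label{sec:long}

We now prove $r=\Oh(z\log\delta+\delta\log n)$, which is the stronger bound when $z\ge\log n$. In this section, $m\ge2$ is always a power of two, and $r_m$ is the number of irreducible LCP values in $[m/2\dd m)$. Fewer than $|\Su_1|$ LCP values are zero, so
\begin{equation}\label{eq:scales}
  r\le\delta+\sum_{m<2n}r_m.
\end{equation}

Fix $m$. We write each string of $\Su_{2m}$ as $XY$ with $|X|=|Y|=m$ and give it the weight $36m^2\mu(XY)$. By Lemma~\ref{lm:mass}, each weight is at least $1$, and the total weight $M$ is at most $72\delta m$. For $|U|,|V|\le m$, let $\omega(U,V)$ be the total weight of the strings $XY$ such that $X$ ends with $U$ and $Y$ starts with $V$. We have
\begin{equation}\label{eq:omega}
  \omega(U,V)\le36m^2\mu(UV),\qquad\text{and}\qquad
  \omega(U,V)\ge4m^2\mu(UV)\ \text{ if }|UV|\ge m.
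\end{equation}
Indeed, extending an occurrence of $UV$ to length $2m$ does not decrease $\kappa$, and at most triples it if $|UV|\ge m$.

Sort the strings $X\in\Su_m$ by their reversals and assign to them consecutive half-open intervals $I(X)\subseteq[0,M)$ of lengths $\omega(X,\eps)$. The intervals of the strings ending with $U$ form an interval $I(U)$ of length $\omega(U,\eps)$. In the same way, the lexicographic order of the strings $Y\in\Su_m$ gives intervals $J(V)$ of lengths $\omega(\eps,V)$ for their prefixes $V$. We identify $XY\in\Su_{2m}$ with the point $(\min I(X),\min J(Y))$. For a power of two $D\ge1$, let $\cells(D)$ count the cells $[aD,(a+1)D)\times[bD,(b+1)D)$, with $a,b\in\mathbb Z$, that contain a point.

\begin{lemma}\label{lm:grid}
We have $m\,r_m\le40\sum_D\cells(D)$, where $D$ ranges over the powers of two with $1\le D\le\min(M/2,\,9216\delta)$.
\end{lemma}
\begin{proof}
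An \emph{alternation} is a pair $(i,k)$, where $\LCP[i]\in[m/2\dd m)$ is irreducible and $k$ is an integer with $m/4\le k\le m/2$. There are at least $m\,r_m/4$ alternations. Given one, let $j_0=\SA[i-1]$ and $j_1=\SA[i]$, and consider the points $X_bY_b=\Ti[j_b+k-m\dd j_b+k+m)$ for $b=0,1$. Then $Y_0\prec Y_1$, and $X_b$ ends with $a_bU$, where $U=T[j_0\dd j_0+k)$ and $a_0\ne a_1$.

The \emph{gap} of the alternation is $[\min J(Y_0),\min J(Y_1))$. Since the suffixes are sorted, alternations with the same string $U$ have disjoint gaps. Let $g\ge1$ be the length of the gap, and let $w=\min_b|I(a_bU)|\ge1$. Clearly $w\le M/2$. One of the strings $a_bU$ is not periodic, so \eqref{eq:omega} and Lemma~\ref{lm:mass}(c) give $w\le36m^2\cdot16\delta/(m/4)^2=9216\delta$. It thus suffices to show that at most $10\cells(D)$ alternations satisfy $D\le\min(w,g)<2D$. We use the fact that a column of the grid meets at most two members of any family of disjoint intervals of length at least $D$.

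\emph{Case $w<2D$.} Choose $b$ with $|I(a_bU)|=w$ and charge the cell of $X_bY_b$. We have $D\le|I(a_bU)|<2D\le|I(U)|$. No string with this property is a proper suffix of another, so their intervals are disjoint. A given cell therefore admits at most two strings $a_bU$. For each of them, the gaps are disjoint and have length at least $D$, so at most two have an endpoint in the row of the cell. This case contributes at most $4\cells(D)$ alternations.

\emph{Case $w\ge2D$.} Now $D\le g<2D$. Fix the row containing $X_0Y_0$. Then $U$ determines the alternation, and both points lie in the strip formed by this row and the next two. Consider the strings $P$ with $|I(P)|\ge D$ that are suffixes of $X$ for some point $XY$ in the strip. They form a tree, in which the parent of a string is obtained by deleting its first letter. The node $U$ has two children $a_0U$ and $a_1U$, so the number of choices for $U$ is at most the number of leaves. The leaves have disjoint intervals of length at least $D$, each containing the first coordinate of a point in the strip. Their number is thus at most twice the number of nonempty cells in the strip. Over all rows, this case contributes at most $6\cells(D)$ alternations.
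\end{proof}

To count the cells, we use occurrences that cross designated cuts. For a cut $p$ and $t\in[0\dd m)$, the \emph{left link} $(p,t)$ has \emph{center} $p-t$, and the \emph{right link} $(p,t)$ has center $p+t$. Their \emph{losses} are the nonnegative numbers
\[
  \log\frac{\mu(L_p(t))}{\mu(L_p(t+m))}\qquad\text{and}\qquad\log\frac{\mu(R_p(t))}{\mu(R_p(t+m))},
\]
respectively. A finite set of links is an \emph{$m$-cover} if, whenever $1\le|U|,|V|\le m$ and $UV$ occurs in $\Ti$, it contains a link $(p,t)$ whose center $s$ satisfies $\Ti[s-|U|\dd s+|V|)=UV$ and $s-|U|<p<s+|V|$.

\begin{lemma}\label{lm:cover}
Every $m$-cover $\mathcal C$ satisfies
$r_m=\Oh\big(\delta+\frac1m\sum_{\lambda\in\mathcal C}\min(\loss(\lambda),\log\delta)\big)$.
\end{lemma}
\begin{proof}
Let $2\le D\le M/2$, and consider a point $XY$. Let $U$ be the shortest suffix of $X$ with $|I(U)|\le D$, or $U=X$ if there is none. Define a prefix $V$ of $Y$ in the same way, using $J$. Both strings are nonempty, as $D<M$. We \emph{select} a link of $\mathcal C$ for $(U,V)$, together with the point $X'Y'$ that is the $m$-context of its center. Since $X'$ ends with $U$ and $Y'$ starts with $V$, the two points differ by less than $D$ in each coordinate. Hence $\cells(D)$ is at most $9$ times the number of cells containing a selected point.

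Consider the selected left links $(p,t)$ of loss at most $\frac12\log D$. The string $C=L_p(t)$ is a proper prefix of $V$, so $|J(C)|>D$. Moreover, $L_p(t+m)=X'C$, and \eqref{eq:omega} gives
\[
  |J(C)|\le36m^2\mu(C)\le36m^2\sqrt D\,\mu(X'C)\le9\sqrt D\,\omega(X',C).
\]
Fix $X'$, and thereby a column. Among the strings $C$ arising with $X'$, keep only those that have no other as a proper prefix. Their intervals $J(C)$ still contain the second coordinates of all the points in question, and their values $\omega(X',C)$ sum to at most $\omega(X',\eps)$. Each $J(C)$ meets at most $3|J(C)|/D$ rows, so these points occupy at most $27\omega(X',\eps)/\sqrt D$ cells. Summing over $X'$ gives $27M/\sqrt D$. (This is the usual proof of the dyadic maximal inequality.) Right links are symmetric. Each remaining link gives one point, so
\[
  \cells(D)\le486M/\sqrt D+9\,\big|\{\lambda\in\mathcal C:\loss(\lambda)>\tfrac12\log D\}\big|.
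\]
We substitute this and $\cells(1)\le M$ into Lemma~\ref{lm:grid}. The terms involving $M$ sum to $\Oh(\delta m)$. A link $\lambda$ is counted for at most $\min(2\loss(\lambda),\log(9216\delta))$ values $D\ge2$.
\end{proof}

The losses at a fixed cut telescope as $m$ varies. Namely, for a nondecreasing function $f$ and integers $0\le a\le b$,
\begin{equation}\label{eq:tele}
  \sum_m\ \sum_{\substack{t\in[a\dd m)\\ t+m\le b}}\frac{f(t+m)-f(t)}{m}\le4\,(f(b)-f(a)).
\end{equation}
This is because the increment $f(j+1)-f(j)$ appears only for $m>(j+1)/2$, and then for at most $j+1$ values of $t$. The next lemma sharpens \eqref{eq:tele} when only a range of lengths matters.

\begin{lemma}\label{lm:range}
For every cut $p$ and all integers $a\ge1$ and $b\in[1\dd n]$,
\[
  \sum_{m\ge a/2}\frac1m\sum_{\substack{t\in[0\dd m)\\ t\le b}}
  \min\Big(\log\frac{\mu(L_p(t))}{\mu(L_p(t+m))},\ \log\delta\Big)
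  =\Oh\big(\log\delta+\max(0,\log\tfrac ba)\big).
\]
The same holds with $R_p$ in place of $L_p$.
\end{lemma}
\begin{proof}
Let $f(t)=-\log\mu(L_p(t))$, which is nondecreasing. For any integer $x\ge1$, the pairs $(m,t)$ with $t\le x\le4m$ contribute at most $\sum_{m\ge x/4}\frac{x+1}{m}\log\delta=\Oh(\log\delta)$. Discard these pairs for $x=a$ and for $x=b$. The remaining ones satisfy $a<t$ and $t+m<b$, so we may assume $a<b$.

Let $q=\per(L_p(a))$, and let $e\in[a\dd b]$ be maximal such that $L_p(e)$ has period $q$. Discard the pairs for $x=e$ as well. Each remaining pair has $[t\dd t+m]$ contained in $[e+1\dd b]$ or in $[a\dd h]$, where $h=\lfloor e/2\rfloor$. By \eqref{eq:tele}, it suffices to bound the growth of $f$ on these two intervals.

If $e<b$, then $L_p(e+1)$ is not periodic by Fact~\ref{f:per}(b). Lemma~\ref{lm:mass} thus gives $f(b)-f(e+1)\le\log(576\,\delta b^2/a^2)$.

If $h>a$, take an occurrence of $L_p(2h)$ with $\kappa\le6h$. It has period $q$, so it contains $\lceil h/q\rceil$ occurrences of $L_p(h)$ whose starting positions differ by less than $h\le n$. Hence $\mu(L_p(h))\ge1/(36qh)$. Since $\mu(L_p(a))\le8\delta/(qa)$, we get $f(h)-f(a)\le\log(288\,\delta b/a)$.

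The proof for $R_p$ is symmetric.
\end{proof}

\begin{theorem}\label{th:main}
Every text satisfies $r=\Oh(z\log\delta+\delta\min(z,\log n))$.
\end{theorem}
\begin{proof}
In view of Theorem~\ref{th:free}, it remains to prove $r=\Oh(z\log\delta+\delta\log n)$. We build a set $\mathcal C_m$ as follows. For each phrase $T[x\dd y)$ and each $t\in[0\dd m)$ with $t\le y-x$, we include the left link $(y,t)$ if $\rho(y)\le2m$, and the right link $(x,t)$ if $\rho(x)\le2m$.

To see that $\mathcal C_m$ is an $m$-cover, consider a pair $(U,V)$ as in the definition. If $UV$ occurs in $T$, take its leftmost occurrence, which has a phrase boundary strictly inside because $|UV|\ge2$. Otherwise, take an occurrence in $\Ti$ in which $V$ starts within $[1\dd n]$; it has the cut $1$ or $n+1$ strictly inside. By Lemma~\ref{lm:radius}(b,c), all cuts of the chosen occurrence have radius at most $2m$. If $T[x\dd y)$ is the phrase in which $V$ starts, then $x$ or $y$ is strictly inside the occurrence, and the required link belongs to $\mathcal C_m$.

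Now combine \eqref{eq:scales} with Lemma~\ref{lm:cover}. The terms $\Oh(\delta)$ sum to $\Oh(\delta\log n)$. By Lemma~\ref{lm:range} with $a=\rho(y)$ and $b=y-x$, the left links contribute
\[
  \Oh\Big(z\log\delta+\sum_{T[x\dd y)}\max\big(0,\log\tfrac{y-x}{\rho(y)}\big)\Big).
\]
The term of a phrase is at most one plus the number of powers of two in $[\rho(y)\dd y-x]$. By Lemma~\ref{lm:radius}(d), each power of two is counted for at most $4\delta$ phrases, so the sum is $\Oh(z+\delta\log n)$. The right links are bounded in the same way.
\end{proof}

\subsection{Upper Bound in Terms of \texorpdfstring{$\gamma$}{Gamma}}

A cruder choice of the cover gives the last bound needed for Theorem~\ref{th:tight}.

\begin{corollary}\label{cor:gamma}
Every text satisfies $r=\Oh(\gamma\log n)$.
\end{corollary}
\begin{proof}
Take all links at the at most $2\gamma$ cuts adjacent to the positions of a smallest attractor. They form an $m$-cover. By \eqref{eq:tele} with $a=0$ and $b=4n$, and by Lemma~\ref{lm:mass}, the values $\loss(\lambda)/m$ at one cut sum to $\Oh(\log n)$ over all $m<2n$. The claim follows from \eqref{eq:scales}, Lemma~\ref{lm:cover}, and $\delta\le\gamma$.
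\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Two Families of Texts}

Both families use the alphabet $\$\prec\#\prec\mathtt0\prec\mathtt1\prec\mathtt2\prec\mathtt3$ and the classical Toeplitz construction~\cite{JK}. Let $Q=c_1\cdots c_{B-1}$, with $B\ge3$, be a string over $\{\mathtt0,\mathtt1,\mathtt2\}$. For an integer $e\ge1$, define
\[
  Q_{e,0}=\mathtt3^{e-1},\qquad
  Q_{e,k+1}=Q_{e,k}\,c_1\,Q_{e,k}\,c_2\cdots Q_{e,k}\,c_{B-1}\,Q_{e,k},
\]
so that $|Q_{e,k}|=eB^k-1$. One set of attractor positions can serve all levels of this recursion. The same phenomenon is known for linearly recurrent sequences~\cite{SS}.

\begin{lemma}\label{lm:toeplitz}
For $h\ge1$, we have $z(Q_{e,h})\le2+2h\,z(Q)$ and $\gamma(Q_{e,h})\le1+3\gamma(Q)$.
\end{lemma}
\begin{proof}
The string $Q_{e,k+1}$ consists of $Q_{e,k}$ followed by the image of $Q$ under $c\mapsto cQ_{e,k}$. The image of each phrase of $Q$ needs at most two phrases, which gives the first bound.

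Let $G$ be a smallest attractor of $Q$, and let $G'=\{j\in[1\dd B-2]:j\in G\text{ or }j+1\in G\}$. We choose the position $1$, the positions $ejB^{h-1}$ for $j\in G$, and the positions $ej(1+B+\cdots+B^{h-1})$ for $j\in G'$.

A substring consisting only of $\mathtt3$s is a prefix of $Q_{e,h}$. For any other fragment $W$, let $k$ be maximal such that $W$ covers a multiple of $eB^k$. Then $W$ lies in a copy of $Q_{e,k+1}$ between consecutive multiples of $eB^{k+1}$, and its letters at multiples of $eB^k$ spell a substring $w$ of $Q$. If $|w|=1$, pick $j\in G$ with $c_j=w$. As $Q_{e,k}$ is a prefix and a suffix of $Q_{e,h-1}$, the string $W$ occurs around position $ejB^{h-1}$.

If $|w|\ge2$, then some occurrence of $w$ in $Q$ covers $j$ and $j+1$ for some $j\in G'$. Thus, in every copy of $Q_{e,k+1}$, an occurrence of $W$ covers all offsets from $ejB^k$ to $e(j+1)B^k$. The position chosen for $j$ has offset $ej(1+B+\cdots+B^k)$ in one such copy, and this offset is in that range.
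\end{proof}

The seed of the first family is a variant of the strings used for the lower bound in~\cite{KK}. We iterate it to keep $\gamma$ small, and we combine several versions at staggered lengths to keep $\delta$ small.

\begin{lemma}\label{lm:first}
Let $\ell\ge2$, $K\in[1\dd\ell]$, and $h\ge1$ be integers, and let $B=(2\ell+1)2^\ell+1$. There is a text with
\[
  n\le2^KB^h,\quad\delta=\Oh(2^\ell),\quad\gamma=\Oh(K2^\ell),\quad z=\Oh(Kh2^\ell),\quad r=\Omega(Kh\ell2^\ell).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the concatenation of the strings $x\mathtt2x$ over all $x\in\{\mathtt0,\mathtt1\}^\ell$, and let
\[
  T=Q_{1,h}\,Q_{2,h}\,Q_{4,h}\cdots Q_{2^{K-1},h}\,\$.
\]
The bound on $n$ is immediate. To parse $Q$, split each $x$ into two halves. There are $\Oh(2^{\ell/2})$ distinct halves, and each is spelled out once and copied afterwards. Hence $\gamma(Q)\le z(Q)=\Oh(2^\ell)$. The bounds on $z$ and $\gamma$ follow from Lemma~\ref{lm:toeplitz}, with one more attractor position at each junction and at $\$$.

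To bound $\delta$, fix a length $m$. At most $(K+1)m$ strings of $\Su_m$ fail to occur within a single block $Q_{e,h}$. A block with $e>m$ has at most $3m+1$ substrings of length $m$, and a block with $eB^h\le m$ has none. For each other block, choose $u=eB^k$ with $u\le m<uB$. A length-$m$ fragment of the block is determined by its starting position modulo $u$ and its letters at multiples of $u$. The same is true with $uB$ in place of $u$. The block therefore has at most $\min(u3^{\lceil m/u\rceil},3uB)$ substrings of length $m$.

The blocks with $m/u\le\ell/2$ contribute $\Oh(m\ell3^{\ell/2})=\Oh(m2^\ell)$ in total. For the others, $u<2m/\ell$. Since $2^K\le B$, the values $u$ of distinct blocks differ by a factor of at least $2$, so these values sum to at most $4m/\ell$. The corresponding blocks contribute at most $12Bm/\ell=\Oh(m2^\ell)$. Thus $\delta=\Oh(2^\ell)$.

To bound $r$, consider the $\ell2^{\ell-1}$ strings $w=S\mathtt2P$, where $S$ and $P$ are binary and $|S|+|P|=\ell-1$. For $c\in\{\mathtt0,\mathtt1\}$, the string $cw$ occurs in $x\mathtt2x$ with $x=PcS$. Omit the string $w$ that is a prefix of $Q$, if there is one. For each other $w$, each $k\in[0\dd h)$, and each $e\in\{1,2,4,\ldots,2^{K-1}\}$, the string
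\[
  Q_{e,k}\,w[1]\,Q_{e,k}\,w[2]\cdots Q_{e,k}\,w[\ell]
\]
is then left-maximal. None of these strings is a prefix of another. Indeed, the number of leading $\mathtt3$s determines $e$. Strings with the same $e$ and $k$ are distinct and equally long. A string with the same $e$ and a larger $k$ starts with $Q_{e,k+1}$, of which the displayed string is not a prefix. These strings thus correspond to disjoint ranges of $\SA$, each containing two different BWT letters, and $r\ge Kh(\ell2^{\ell-1}-1)$.
\end{proof}

In the second family, each of $d$ phrases creates a run at each of $h$ levels. The case $d=h$ shows that $\Oh(z^2)$ is optimal.

\begin{lemma}\label{lm:second}
For all integers $d\ge2$ and $h\ge1$, there is a text with
\[
  n=\Oh(d^23^h),\quad\delta\le\gamma=\Oh(d),\quad z=\Oh(d+h),\quad r\ge(d-1)h.
\]
\end{lemma}
\begin{proof}
Let $Q=\mathtt{01}$, $g=\lceil\log_3d\rceil$, and $F=Q_{1,g+h}$. We define $d$-element sets $E_k\subseteq[0\dd3^k)$ for $k\in[g\dd g+h]$. Let $E_g=[0\dd d)$. If $E_k=\{t_0<\cdots<t_{d-1}\}$, let
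\[
  E_{k+1}=\{t_j+(1+(j\bmod2))\,3^k:j\in[0\dd d)\}.
\]
Every element of $E_{k+1}$ is larger than every element of $E_k$. The text consists of $F\#$, then the strings $F[1\dd t]\#$ for $t\in E_{g+h}$, and finally $\$$. Its length is $\Oh(d\,3^{g+h})=\Oh(d^23^h)$. Each appended string needs two phrases, and an attractor is obtained from one of $F$ by adding the positions of $\#$ and $\$$. Lemma~\ref{lm:toeplitz} thus gives the bounds on $z$ and $\gamma$.

Let $k<g+h$, and let $t'\in E_{k+1}$ be the element obtained from $t_j\in E_k$. Since $F$ starts with $Q_{1,k}\mathtt0Q_{1,k}\mathtt1Q_{1,k}$, the prefix $F[1\dd t']$ ends with the letter $j\bmod2$ followed by $F[1\dd t_j]$. By downward induction on $k$, the string $F[1\dd t_j]\#$ therefore has an occurrence in the text preceded by $j\bmod2$. Suffixes starting with strings of the form $F[1\dd t]\#$ are ordered by $t$. Hence $\BWT$ has a subsequence made of $h$ alternating blocks of length $d$.
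\end{proof}

\subsection{Tightness for All Parameters}

\begin{theorem}\label{th:tight}
For integers $N\ge2$ and $2\le\Delta\le\Gamma\le Z$, let
\[
  \Phi=\min\Big\{N,\ \ \Delta\log\Delta\max\big(1,\log\tfrac{N}{\Delta\log\Delta}\big),\ \
  \Gamma\log N,\ \ Z\log\Delta+\Delta\min(Z,\log N)\Big\}.
\]
Every text with $n=\Oh(N)$, $\delta=\Oh(\Delta)$, $\gamma=\Oh(\Gamma)$, and $z=\Oh(Z)$ satisfies $r=\Oh(\Phi)$. Conversely, some text over a six-letter alphabet satisfies these four bounds and $r=\Omega(\Phi)$, all with absolute constants.
\end{theorem}
\begin{proof}
Up to constant factors, each term of $\Phi$ is nondecreasing in the parameters and is unaffected by scaling them by constants. The upper bound thus follows from $r\le n$, Theorem~\ref{th:kk}, Corollary~\ref{cor:gamma}, and Theorem~\ref{th:main}.

For the lower bound, let $\ell=\lceil\log\Delta\rceil+1$ and $B=(2\ell+1)2^\ell+1=\Theta(\Delta\log\Delta)$. We consider three cases.

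\emph{Case $N\le2\Delta\log\Delta$.} Let $\ell'\ge2$ be minimal with $\ell'2^{\ell'}\ge N$. Then $\ell'\le\ell$ and $\ell'2^{\ell'}=\Theta(N)$. Lemma~\ref{lm:first} with $\ell'$ and $K=h=1$ gives $n=\Oh(N)$, $z=\Oh(\Delta)$, and $r=\Omega(N)$.

\emph{Case $2\Delta\log\Delta<N\le B^4$.} Here $\log N=\Oh(\ell)$. We apply Lemma~\ref{lm:first} with $h=1$ and
\[
  K=\min\big(\ell,\ \lfloor\Gamma/\Delta\rfloor,\ \lfloor\log\tfrac{N}{\Delta\log\Delta}\rfloor\big)\ge1.
\]
The four bounds hold, and $r=\Omega(K\Delta\log\Delta)$. This matches the third term of $\Phi$ if $K=\lfloor\Gamma/\Delta\rfloor$, and the second term otherwise.

\emph{Case $N>B^4$.} We apply Lemma~\ref{lm:first} with
\[
  K=\min(\ell,\lfloor\Gamma/\Delta\rfloor)\qquad\text{and}\qquad
  h=\min\big(\lfloor\log_BN\rfloor-1,\ \lfloor Z/(K\Delta)\rfloor\big)\ge1.
\]
Then $n\le B^{h+1}\le N$, and the other three bounds hold as well. As $\log B=\Theta(\ell)$, we get
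\[
  r=\Omega\big(\min\{\Delta\log\Delta\log N,\ \Gamma\log N,\ Z\log\Delta\}\big).
\]
We also apply Lemma~\ref{lm:second} with $d=\Delta$ and $h=\min(Z,\lfloor\frac12\log_3N\rfloor)$. Since $\Delta^2<\sqrt N$, this text satisfies the four bounds too, and it has $r=\Omega(\Delta\min(Z,\log N))$. The better of the two texts has $r=\Omega(\Phi)$.
\end{proof}

\begin{corollary}
For $N,Z\ge2$, the worst-case number of BWT runs among texts with $n=\Oh(N)$ and $z=\Oh(Z)$ is $\Theta(\min(N,\,Z\log N,\,Z^2))$.
\end{corollary}
\begin{proof}
Set $\Delta=\Gamma=Z$ in Theorem~\ref{th:tight}. The second term of $\Phi$ is then $\Omega(Z\log N)$, because $\log N\le2\log Z+\log\frac{N}{Z\log Z}$. The fourth term lies between $Z\min(Z,\log N)$ and $2Z^2$.
\end{proof}

\end{document}
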